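\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\XX}{\mathbb X}
\newcommand{\E}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Ps}{\mathscr P}
\newcommand{\Ex}{\mathfrak E}
\newcommand{\Fx}{\mathfrak F}
\newcommand{\Gx}{\mathfrak G}
\newcommand{\Rx}{\mathfrak R}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\title{The exact order of the Le Cam distance between non-parametric
regression on compact manifolds and Gaussian white noise}
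\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of the Le Cam distance between Gaussian regression on a
compact $d$-dimensional Riemannian manifold and Gaussian white noise over every
Besov ball $B^s_{r,q}$ with $s>0$ and $1\le r,q\le\infty$. For random designs
with a density bounded above and below, asymptotic equivalence holds if and only
if $s>d/\min(r,2)$. The distance then has the order of the minimax risk of
estimation in $H^{d/2}$, with a dense, a critical and a sparse regime. The best
fixed designs have the same threshold and the faster rate
$n^{1/\min(r,2)-s/d}$. In particular, Kroll's equivalence theorems for spheres
extend to all compact connected manifolds without boundary, as he conjectured.
\end{abstract}

\section{Introduction}

Directions, rotations and positions on a curved surface are covariates with
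values in a compact manifold $\M$. We consider the regression model
\begin{equation}\label{eq:reg}
Z_i=f(x_i)+\sigma\epsilon_i,\qquad i=1,\dots,n,
\end{equation}
with unknown $f\colon\M\to\R$, known $\sigma>0$ and independent standard Gaussian
errors. The sampling points are either fixed or drawn independently from a
distribution $\nu$. The continuous counterpart of \eqref{eq:reg} is
\begin{equation}\label{eq:wn}
\dd Z=f\,\dd\nu+\frac{\sigma}{\sqrt n}\,\dd W,
\end{equation}
where $W$ is white noise with intensity $\nu$. The Le Cam distance $\Delta$
measures how much a risk with bounded loss can change when one model replaces
the other. Our aim is to find its exact order.

On the unit interval, $\Delta\to0$ was proved in \cite{BL96,Roh04} for regular
grids and in \cite{BCLZ02} for random designs, and \cite{BZ98} shows that this
fails at H\"older smoothness $1/2$. Rei\ss{} \cite{Rei08} treats cubes of any
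dimension $d$; his random design theorem concerns the uniform distribution and
periodic Sobolev balls of smoothness $s>d/2$. The work closest to ours is that of
Kroll \cite{Kro25} on spheres. He proves equivalence over Sobolev and Besov balls
for spherical $t$-designs and over Sobolev balls for uniform random designs,
proves non-equivalence at low smoothness for fixed designs, and conjectures an
extension to compact manifolds. Jirak, Meister and Rohde \cite{JMR26} obtain
equivalence for additive models on a cube with a non-uniform design density.

For random designs, optimizing the bounds of \cite{Rei08,Kro25} gives
$\Delta\lesssim n^{-(2s-d)/(4s+2d)}$ over Sobolev balls. We are not aware of a
matching lower bound in any dimension. The nearest result is that of Ray and
Schmidt-Hieber \cite{RS18}, who find this order for density estimation with
$d=1$ and H\"older smoothness $1/2<s\le1$.

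Our main result is the following. Let $1\le r,q\le\infty$,
$\bar r=\min(r,2)$ and $s_c=d(2/r-1/2)$. For $s>d/\bar r$, random design
regression and white noise over a ball of $B^s_{r,q}(\M)$ are at distance
$\Delta\asymp\rho_n$, where
\begin{equation}\label{eq:rate}
\rho_n=\begin{cases}
n^{-\frac{2s-d}{4s+2d}},& s>s_c\quad\text{(dense)},\\[1mm]
\left(\frac{\ln n}{n}\right)^{\frac{2-r}{4}}(\ln n)^{\frac12(1-r/q)_+},
 & s=s_c\quad\text{(critical)},\\[1mm]
\left(\frac{\ln n}{n}\right)^{\frac{s-d/r}{2s+d-2d/r}},& s<s_c\quad\text{(sparse)}.
\end{cases}
\end{equation}
For $0<s\le d/\bar r$ the distance stays away from zero. The last two cases of
\eqref{eq:rate} occur only for $r<2$. Thus the known Sobolev rate is optimal,
whereas for $r<2$ the bounds that follow from \cite{Rei08,Kro25} by embedding
into a Sobolev space are too large by a power of $n$. We also find the order of
$\Delta$ for the best fixed design.

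The upper bounds use the observation of Rei\ss{} that a transformation which is
triangular in frequency exploits the decay of the coefficients of $f$. He and
Kroll realize it by Gram--Schmidt orthogonalization and analyze it through the
symmetries of the torus and the sphere. We use a product of reflections instead.
Its error obeys a deterministic inequality that needs neither symmetry nor an
invertible Gram matrix. For the lower bound we compare Bayes risks, as in
\cite{BZ98,RS18}. Our decision problem is a bet on three signal amplitudes that
has no positive expected gain under white noise, but is favorable in regions
where the random design happens to be denser than average.

Section~\ref{s:prelim} collects preliminaries. Sections~\ref{s:fixed} and
\ref{s:random} treat fixed and random designs, and Section~\ref{s:lower} states
the lower bounds. A discussion follows in Section~\ref{s:disc}, and
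Section~\ref{s:proofs} contains the proofs.

\subsubsection*{Notation}
The constants in $\lesssim$, $\gtrsim$ and $\asymp$ may depend on $\M$,
$s,r,q,R,\sigma$ and the bounds on the design density, but not on $n$, $f$ or the
sampling points. Statements about rates refer to sufficiently large $n$. We write
$\beta=s/d$, $K_j=2^{jd}$ and
$\langle f,h\rangle_n=n^{-1}\sum_i f(x_i)h(x_i)$, with seminorm $\|\cdot\|_n$.

\section{Preliminaries}\label{s:prelim}

\subsection{Eigenfunctions and Besov spaces}
Let $\M$ be a smooth compact connected Riemannian manifold without boundary, of
dimension $d\ge1$. Its normalized volume is $\mu$, and $\|\cdot\|_r$ is the norm
of $L^r(\mu)$. Let $\Lc=-\mathrm{div}\,\nabla$, and let $\Ps_\tau$ be the span of
the eigenfunctions of $\Lc$ with eigenvalue at most $\tau^2$.

We use the following kernel estimate (\cite[Theorem~3.4]{CKP12},
\cite[Section~3]{KP15}). For even $\phi\in C_c^\infty(\R)$ and $\tau\ge1$,
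\begin{equation}\label{eq:kernel}
|\phi(\sqrt{\Lc}/\tau)(x,y)|\le C_\phi\,\tau^d(1+\tau\dist(x,y))^{-d-1}.
\end{equation}
Hence these operators are uniformly bounded on every $L^r(\mu)$. Taking $\phi=1$
on $[-1,1]$ also gives
\begin{equation}\label{eq:nik}
\|p\|_{r'}\lesssim\tau^{d(1/r-1/r')}\|p\|_r,\qquad
p\in\Ps_\tau,\quad 1\le r\le r'\le\infty.
\end{equation}

Fix a smooth even $\chi\colon\R\to[0,1]$, supported in $[-1,1]$ and equal to one
on $[-1/2,1/2]$. Put $\Lambda_0=\chi(\sqrt\Lc)$ and
$\Lambda_j=\chi(2^{-j}\sqrt\Lc)-\chi(2^{1-j}\sqrt\Lc)$ for $j\ge1$. Then
$\sum_j\Lambda_j$ is the identity and $\Lambda_jf\in\Ps_{2^j}$. For $j,k\ge1$,
\begin{equation}\label{eq:factor}
\Lambda_j=2^{-2kj}\phi_k(2^{-j}\sqrt\Lc)\,\Lc^k,\qquad
\phi_k(t)=t^{-2k}(\chi(t)-\chi(2t)).
\end{equation}
For $s>0$, $1\le r,q\le\infty$ and $R>0$, the ball $B^s_{r,q}(R)$ consists of the
continuous functions with
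\[
\|f\|_{B^s_{r,q}}=\big\|(2^{js}\|\Lambda_jf\|_r)_{j\ge0}\big\|_{\ell^q}\le R.
\]
On spheres this norm is equivalent to the one in \cite{Kro25}. The Sobolev norm
$\|f\|_{H^s}=\|(1+\Lc)^{s/2}f\|_2$ is equivalent to the norm of $B^s_{2,2}$. With
$s_*=s-d/\bar r+d/2$, \eqref{eq:nik} gives for $f\in B^s_{r,q}(R)$
\begin{equation}\label{eq:embed}
\|\Lambda_jf\|_2\lesssim 2^{-js_*},\qquad
\|\Lambda_jf\|_\infty\lesssim 2^{-j(s-d/\bar r)}.
\end{equation}

\subsection{The Le Cam distance}
For experiments $\Ex=(P_f)_{f\in\Theta}$ and $\Ex'=(P'_f)_{f\in\Theta}$, put
\[
\delta(\Ex,\Ex')=\inf_{\mathsf K}\sup_{f\in\Theta}V(\mathsf KP_f,P'_f),\qquad
\Delta(\Ex,\Ex')=\max\{\delta(\Ex,\Ex'),\delta(\Ex',\Ex)\}.
\]
Here $\mathsf K$ ranges over Markov kernels and $V$ is the total variation
distance. Two sequences of experiments are asymptotically equivalent if
$\Delta\to0$.

\subsection{The experiments}
Let $\nu=g\mu$ be a probability measure with a known measurable density
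satisfying $0<g_-\le g\le g_+<\infty$. The inner product and norm of $L^2(\nu)$
carry the index $\nu$. The experiment $\Gx_n$ is \eqref{eq:wn}: we observe the
Gaussian process $(Z(h))_{h\in L^2(\nu)}$ with mean $\langle f,h\rangle_\nu$ and
covariance $\sigma^2n^{-1}\langle h,h'\rangle_\nu$. The experiment
$\Fx_n=\Fx_n(\XX)$ is \eqref{eq:reg} with fixed points $\XX=(x_1,\dots,x_n)$. In
$\Rx_n$ the points are independent with law $\nu$, independent of the errors, and
observed.

Two Gaussian shifts with isotropic noise of level $\eta$ and means $a,a'$ in a
Hilbert space satisfy
\begin{equation}\label{eq:tv}
V=1-2\Phi\big(-\|a-a'\|/(2\eta)\big)\asymp\min(1,\|a-a'\|/\eta),\qquad
V\le\|a-a'\|/\eta.
\end{equation}

\section{Regression on fixed designs}\label{s:fixed}

\subsection{A general bound for the Le Cam distance}
Let $H_0,\dots,H_J$ be finite-dimensional spaces of continuous functions that are
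mutually orthogonal in $L^2(\nu)$, and let $S$ be their sum. Write $h_j$ and
$h_S$ for the orthogonal projections of $h$ onto $H_j$ and $S$, and put
$h_{>j}=\sum_{j<l\le J}h_l$. Define $b_j(h)\in H_j$ by
\begin{equation}\label{eq:b}
\langle b_j(h),p\rangle_\nu
=\langle h_j+2h_{>j},p\rangle_n-\langle h_j+2h_{>j},p\rangle_\nu,\qquad p\in H_j.
\end{equation}
Finally, put $b(h)=\sum_jb_j(h)$ and
\[
e_\XX(h)=\|b(h)\|_\nu+\|h-h_S\|_n+\|h-h_S\|_\nu.
\]

\begin{theorem}\label{t:general}
For every design $\XX$ and every continuous $f_0$, there are Markov kernels from
$\Fx_n$ to $\Gx_n$ and from $\Gx_n$ to $\Fx_n$ whose total variation error at
each $f$ is at most $\sigma^{-1}\sqrt n\,e_\XX(f-f_0)$. The kernels depend
measurably on $(\XX,f_0)$.
\end{theorem}

The theorem makes no assumption on the design, and its proof does not use the
manifold structure.

\subsection{Results for Besov balls}
Here $\nu=\mu$. We call $\XX$ an \emph{$L$-design} if
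$n^{-1}\sum_ip(x_i)=\int p\,\dd\mu$ for all $p\in\Ps_L$; repeated points are
allowed. On spheres these are the spherical $t$-designs. Gariboldi and Gigante
\cite{GG21}, extending \cite{BRV13}, prove that a compact connected oriented
manifold has an $L$-design with $n$ points whenever $n\ge C_\M L^d$. For
non-orientable $\M$ one projects a design from the orientation cover, since
eigenfunctions lift with the same eigenvalue and mean.

\begin{theorem}\label{t:fixed}
Let $\Theta=B^s_{r,q}(R)$ with $s>d/\bar r$, and let $\XX$ be an $L$-design with
$L\ge1$. Then $\Delta(\Fx_n,\Gx_n)\lesssim\sqrt n\,L^{-s_*}$. In particular,
$L\asymp n^{1/d}$ gives
\[
\Delta(\Fx_n,\Gx_n)\lesssim n^{1/\bar r-s/d}.
\]
\end{theorem}

\section{Regression on random designs}\label{s:random}

For an experiment $\Ex$ with parameter set $\Theta\subset H^{d/2}$, let
\[
\mathcal R(\Ex)=\inf_{\hat f}\sup_{f\in\Theta}\E_f\|\hat f-f\|_{H^{d/2}}
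\]
be the minimax risk in $H^{d/2}$.

\begin{theorem}\label{t:risk}
For every $\Theta\subset H^{d/2}$ and $n\ge2$,
\[
\Delta(\Rx_n,\Gx_n)\le\frac C\sigma
\big(\mathcal R(\Rx_{\lfloor n/2\rfloor})+\mathcal R(\Gx_{\lceil n/2\rceil})\big),
\]
where $C$ depends only on $\M$, $g_-$ and $g_+$.
\end{theorem}

\begin{corollary}\label{c:compact}
$\Rx_n$ and $\Gx_n$ are asymptotically equivalent over every relatively compact
subset of $H^{d/2}$.
\end{corollary}

Compactness cannot be weakened to boundedness, by Theorem~\ref{t:lowrandom}
below. For $d=1$, a Besov condition of order $1/2$ already appears in
\cite{BCLZ02}. We now state the main theorem.

\begin{theorem}\label{t:main}
Let $\Theta=B^s_{r,q}(R)$ with $s>d/\bar r$, and let $\rho_n$ be given by
\eqref{eq:rate}. Then
\[
\Delta(\Rx_n,\Gx_n)\asymp\delta(\Gx_n,\Rx_n)
\asymp\mathcal R(\Rx_n)+\mathcal R(\Gx_n)\asymp\rho_n.
\]
\end{theorem}

\section{Lower bounds and asymptotic non-equivalence}\label{s:lower}

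In this section $\Theta=B^s_{r,q}(R)$, with any $s>0$.

\begin{theorem}\label{t:lowfixed}
Every design with $n$ points satisfies
$\delta(\Fx_n,\Gx_n)\gtrsim\min(1,n^{1/\bar r-s/d})$. Consequently, for
$\nu=\mu$,
\[
\inf_\XX\Delta(\Fx_n(\XX),\Gx_n)\asymp\min(1,n^{1/\bar r-s/d}).
\]
\end{theorem}

\begin{remark}
As in \cite[Theorem~5.1]{Kro25}, the proof uses a signal that vanishes on the
design. Theorem~3.8 of that paper asserts equivalence for $s>d/r$ also when
$r>2$, but its proof reduces this case to $r=2$ and so needs $s>d/2$.
Theorem~\ref{t:lowfixed} shows that equivalence fails for $d/r<s\le d/2$.
\end{remark}

\begin{theorem}\label{t:lowrandom}
If $s>d/\bar r$, then $\delta(\Gx_n,\Rx_n)\gtrsim\rho_n$. If $s\le d/\bar r$,
then $\delta(\Gx_n,\Rx_n)\gtrsim1$.
\end{theorem}

\section{Discussion}\label{s:disc}

Random designs and optimal fixed designs lead to asymptotic equivalence over the
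same Besov balls, but at different speeds. For the best fixed design, the
distance reflects the part of the signal that $n$ points cannot see, and its
exponent grows without bound with $s$. For a random design, it reflects the
fluctuation of the local information at the scales where the signal is barely
detectable. It is then always larger by a power of $n$, and never of order
$n^{-1/2}$.

The distance $\Delta(\Rx_n,\Gx_n)$ is attained, up to constants, by the
deficiency of white noise. We have not determined the order of the reverse
deficiency $\delta(\Rx_n,\Gx_n)$, which may be smaller. Manifolds with boundary,
vanishing design densities and unknown $\sigma$ are not covered.

\section{Proofs}\label{s:proofs}

\subsection{Proof of Theorem~\ref{t:general}}

Put $Ah=n^{-1/2}(h(x_1),\dots,h(x_n))$, and let $A_j$ be the restriction of $A$
to $H_j$. Adjoints refer to the Euclidean structure of $\R^n$ and the $L^2(\nu)$
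structure of $S$. In this notation,
$b_j(h)=(A_j^*A_j-I)h_j+2A_j^*Ah_{>j}$. The following lemma uses block versions
of Householder's reflections \cite{Hou58}.

\begin{lemma}\label{l:reflect}
There is an orthogonal map $O$ of $\R^n\oplus S$, depending continuously on $A$,
such that $\|O(Ah,0)-(0,h)\|\le\|b(h)\|_\nu$ for all $h\in S$.
\end{lemma}

\begin{proof}
Let $O_j$ be the reflection that reverses the subspace
$\{(A_jp,-p):p\in H_j\}$ and fixes its orthogonal complement. Put
$G_j=I+A_j^*A_j$. If $z\in S$ has no component in $H_j$, then
\[
O_j(y,z)=(y-A_jp,\;z+p),\qquad p=2G_j^{-1}A_j^*y.
\]
Let $O=O_J\cdots O_0$ and $b_j=b_j(h)$. Starting from $y_0=0$, define
\[
G_j\eta_j=b_j+2A_j^*y_j,\qquad y_{j+1}=y_j-A_j\eta_j.
\]
We claim that, for $0\le j\le J+1$,
\[
O_{j-1}\cdots O_0(Ah,0)
=\Big(\sum_{l\ge j}Ah_l+y_j,\ \sum_{l<j}(h_l+\eta_l)\Big).
\]
This is clear for $j=0$. The induction step follows from the formula for $O_j$,
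because
\[
2A_j^*(A_jh_j+Ah_{>j}+y_j)=G_jh_j+b_j+2A_j^*y_j=G_j(h_j+\eta_j).
\]
Hence $O(Ah,0)-(0,h)=(y_{J+1},\eta)$ with $\eta=\sum_j\eta_j$. Moreover,
\begin{align*}
\|y_{j+1}\|^2-\|y_j\|^2
&=-\langle G_j\eta_j-b_j,\eta_j\rangle_\nu+\|A_j\eta_j\|^2\\
&=\langle b_j,\eta_j\rangle_\nu-\|\eta_j\|_\nu^2.
\end{align*}
Summing over $j$ gives
$\|y_{J+1}\|^2+\|\eta\|_\nu^2=\langle b(h),\eta\rangle_\nu$, and the
Cauchy--Schwarz inequality proves the lemma.
\end{proof}

We may assume $f_0=0$, by subtracting the signal $f_0$ from the input of a kernel
and adding it to the output. All auxiliary noise below is independent, centered,
isotropic Gaussian of level $\sigma/\sqrt n$.

Given regression data, form $(n^{-1/2}(Z_i)_i,\xi)$ with auxiliary noise $\xi$ in
$S$, and apply $O$. The result has isotropic covariance. By the lemma, its mean
is within $\|b(f)\|_\nu+\|f-f_S\|_n$ of $(0,f_S)$. Keep the component in $S$ and
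append auxiliary white noise on $S^\perp$. This gives a white noise observation
whose drift is within $e_\XX(f)$ of $f$.

Conversely, let $Z_S$ be the component in $S$ of a white noise observation. Apply
$O^{-1}$ to $(\xi',Z_S)$, with auxiliary noise $\xi'$ in $\R^n$, and keep the
first component. Its covariance is isotropic and its mean is within
$\|b(f)\|_\nu+\|f-f_S\|_n$ of $Af$. Multiply it by $\sqrt n$. In both directions
\eqref{eq:tv} gives the asserted error. \qed

\subsection{Proof of Theorem~\ref{t:fixed}}

Take $H_0=\Ps_1$ and $H_l=\Ps_{2^l}\ominus\Ps_{2^{l-1}}$, and choose $J$ with
$2^J\le L<2^{J+1}$. By \eqref{eq:embed}, $\|f_l\|_2\lesssim2^{-ls_*}$ for all
$l$. Fix an integer $k$ with $2k>\max(d,s_*)$.

For $p,p'\in\Ps_\tau$ with $\tau\ge1$, the Leibniz rule and elliptic regularity
give
\[
\|\Lc^k(pp')\|_1\lesssim\sum_{m=0}^{2k}\|p\|_{H^m}\|p'\|_{H^{2k-m}}
\lesssim\tau^{2k}\|p\|_2\|p'\|_2.
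\]
By Lemma~\ref{l:cubature}(a) below, therefore,
\[
|\langle p,p'\rangle_n-\langle p,p'\rangle_\mu|
\lesssim(\tau/L)^{2k}\|p\|_2\|p'\|_2.
\]
For $l\le J$ and $p\in S$, \eqref{eq:b} identifies $\langle b(f_l),p\rangle_\mu$
with this cubature error for the pair $f_l$ and $p_l+2\sum_{j<l}p_j$. Both lie in
$\Ps_{2^l}$, and the second has norm at most $2\|p\|_2$. Thus
\[
\|b(f)\|_2\le\sum_{l\le J}\|b(f_l)\|_2
\lesssim\sum_{l\le J}(2^l/L)^{2k}2^{-ls_*}\lesssim L^{-s_*}.
\]
Since $s_*>d/2$, the series $f-f_S=\sum_{l>J}f_l$ converges uniformly by
\eqref{eq:nik}. Lemma~\ref{l:cubature}(b) yields
\[
\|f-f_S\|_n+\|f-f_S\|_2\lesssim\sum_{l>J}(2^l/L)^{d/2}2^{-ls_*}\lesssim L^{-s_*}.
\]
Now apply Theorem~\ref{t:general} with $f_0=0$. \qed

\subsection{Proof of Theorem~\ref{t:risk} and Corollary~\ref{c:compact}}

Consider a random design $\XX=(X_1,\dots,X_m)$. Take $H_0=\Ps_1$, and let $H_j$
be the $L^2(\nu)$-orthogonal complement of $\Ps_{2^{j-1}}$ in $\Ps_{2^j}$. Choose
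$J$ with $K_J\le m<K_{J+1}$. If $(p_{jk})_k$ is an orthonormal basis of $H_j$,
then \eqref{eq:nik} gives
\[
\sum_kp_{jk}(x)^2=\sup\{p(x)^2:p\in H_j,\ \|p\|_\nu=1\}\lesssim K_j.
\]
For $h\in H^{d/2}$, put $E_0=\|h\|_2$ and
$E_j=\inf_{p\in\Ps_{2^{j-1}}}\|h-p\|_2$ for $j\ge1$. The coordinates of $b_j(h)$
are centered empirical means, so
\[
m\,\E\|b_j(h)\|_\nu^2\le\int\sum_kp_{jk}^2\,(h_j+2h_{>j})^2\,\dd\nu
\lesssim K_jE_j^2.
\]
Also $\E\|h-h_S\|_m^2=\|h-h_S\|_\nu^2\lesssim E_{J+1}^2$. Therefore
\[
m\,\E\,e_\XX(h)^2\lesssim\sum_{j\le J+1}K_jE_j^2\lesssim\|h\|_{H^{d/2}}^2,
\]
where the last step follows by expanding $h$ in eigenfunctions. Apply
Theorem~\ref{t:general} conditionally on the design, which is drawn afresh when
we start from white noise. For every smooth $f_0$ we obtain kernels between
$\Rx_m$ and $\Gx_m$, in both directions, with error at most
$C\sigma^{-1}\|f-f_0\|_{H^{d/2}}$ at $f$.

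We globalize by Nussbaum's sample splitting \cite{Nus96}, which is also used in
\cite{JMR26}. Let $\hat f$ be an estimator in an independent experiment $\Ex$. By
density we may assume that it takes countably many smooth values. Keeping the
observation from $\Ex$ and using the above kernels with $f_0=\hat f$ shows that
\[
\Delta(\Ex\otimes\Rx_m,\Ex\otimes\Gx_m)\le C\sigma^{-1}\mathcal R(\Ex).
\]
With $n_1=\lfloor n/2\rfloor$ and $n_2=\lceil n/2\rceil$, apply this to both
steps of the chain
\[
\Rx_n=\Rx_{n_1}\otimes\Rx_{n_2},\qquad\Rx_{n_1}\otimes\Gx_{n_2},\qquad
\Gx_{n_1}\otimes\Gx_{n_2}.
\]
The last experiment is equivalent to $\Gx_n$ by sufficiency. This proves the
theorem.

For the corollary, estimate the coefficient of $f$ along each normalized
eigenfunction $p\in\Ps_\tau$ by $n^{-1}\sum_iZ_ip(X_i)/g(X_i)$ in $\Rx_n$ and by
$Z(p/g)$ in $\Gx_n$. For fixed $\tau$ these estimators are unbiased with variance
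$O(1/n)$, uniformly on $\Theta$. By compactness, the $H^{d/2}$ norm of the
remaining part of $f$ tends to zero uniformly as $\tau\to\infty$. Hence both
minimax risks tend to zero. \qed

\subsection{Proof of Theorem~\ref{t:main}}

We show that $\mathcal R(\Rx_n)+\mathcal R(\Gx_n)\lesssim\rho_n$. Since
$\rho_{2n}\asymp\rho_n$, all assertions then follow from Theorem~\ref{t:risk} and
Theorem~\ref{t:lowrandom}, which is proved independently below. The three rates
are familiar from wavelet shrinkage \cite{DJKP97}, and we use level-dependent
thresholds as in \cite{DJ96}, applied pointwise.

We may assume $r\le2$, because for $r>2$ the ball is contained in that for $r=2$
and $\rho_n$ is the same. Put
\begin{equation}\label{eq:K}
K_*=n^{1/(2\beta+1)},\qquad K^*=(n/\ln n)^{1/(2\beta+1-2/r)}.
\end{equation}
For $K_j\le K^*$, estimate $F_j=\Lambda_jf$ without bias by
\[
\hat F_j(x)=\frac1n\sum_i\frac{Z_i\Lambda_j(x,X_i)}{g(X_i)}\quad\text{in }\Rx_n,
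\qquad
\hat F_j(x)=Z\big(\Lambda_j(x,\cdot)/g\big)\quad\text{in }\Gx_n.
\]
By \eqref{eq:embed}, $\Theta$ is uniformly bounded. By \eqref{eq:kernel}, the
summands in the first formula have $k$-th absolute moment at most
$k!\,C^kK_j^{k-1}$ for $k\ge2$. Bernstein's inequality shows that
$\xi=(n/K_j)^{1/2}(\hat F_j(x)-F_j(x))$ satisfies
\begin{equation}\label{eq:bern}
\Pb(|\xi|>u)\le2\exp\big(-c\min(u^2,u\sqrt{n/K_j})\big).
\end{equation}
The same holds in $\Gx_n$, where $\xi$ is Gaussian with bounded variance.

Let $j_*$ be maximal with $K_{j_*}\le K_*$. For a constant $\kappa$ to be chosen,
put $u_j=\kappa\sqrt{(j-j_*)_+}$ and $t_j=u_j\sqrt{K_j/n}$. Since $\beta>1/r$, we
have $K^*\ln n/n\to0$. Thus $\max(1,u_j)\le\sqrt{n/K_j}$ at all levels
considered. For $u\ge u_j$, the minimum in \eqref{eq:bern} is then at least
$(u_j^2+\min(u^2,u))/2$. Integrating the tail gives, for large $\kappa$,
\[
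\E(|\xi|-u_j)_+^2\lesssim e^{-cu_j^2/2}\le2^{-3d(j-j_*)_+}.
\]
Let $T_j=\operatorname{sign}(\hat F_j)(|\hat F_j|-t_j)_+$. Pointwise,
\[
|T_j-F_j|\le\min(|F_j|,2t_j)+(|\hat F_j-F_j|-t_j)_+.
\]
Consequently
\[
\E\|T_j-F_j\|_2^2\lesssim\one_{\{j>j_*\}}t_j^{2-r}\|F_j\|_r^r
+\frac{K_j}n2^{-3d(j-j_*)_+}.
\]

Let $\Pi_j$ be the spectral projection of $\sqrt\Lc$ onto $[2^{j-2},2^j]$ for
$j\ge1$ and onto $[0,1]$ for $j=0$. Then $\Pi_jF_j=F_j$, and every eigenfunction
belongs to at most three of these bands. Put
$\hat f=\sum_{K_j\le K^*}\Pi_jT_j$. Write
$\|F_j\|_r=K_j^{-\beta}\varepsilon_j$, so that $\|\varepsilon\|_{\ell^q}\le R$,
and let $\gamma=2-r/2-r\beta$. Using \eqref{eq:embed} for the omitted levels, we
get
\begin{align*}
\E\|\hat f-f\|_{H^{d/2}}^2
&\lesssim\sum_{K_j\le K^*}K_j\E\|T_j-F_j\|_2^2+\sum_{K_j>K^*}K_j\|F_j\|_2^2\\
&\lesssim\frac{K_*^2}{n}+(K^*)^{-2(\beta-1/r)}
+n^{r/2-1}\!\!\sum_{j>j_*,\,K_j\le K^*}\!\!
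K_j^\gamma(j-j_*)^{1-r/2}\varepsilon_j^r.
\end{align*}
The first two terms are the squares of the dense and the sparse expression in
\eqref{eq:rate}. Comparing exponents, the first dominates if $\gamma<0$, that is,
if $s>s_c$, and the second dominates if $\gamma\ge0$. The third term is bounded
by a constant times
\[
\begin{cases}
n^{r/2-1}K_*^\gamma=K_*^2/n,&\gamma<0,\\
(\ln n/n)^{1-r/2}(\ln n)^{(1-r/q)_+},&\gamma=0,\\
(\ln n/n)^{1-r/2}(K^*)^\gamma=(K^*)^{-2(\beta-1/r)},&\gamma>0.
\end{cases}
\]
For $\gamma=0$ we used H\"older's inequality on $O(\ln n)$ levels; in this case
the second term equals $(\ln n/n)^{1-r/2}$. In each case the total is
$O(\rho_n^2)$. \qed

\subsection{Proof of Theorem~\ref{t:lowfixed}}

Fix a smooth chart whose image contains $[0,1]^d$, and a non-zero smooth function
$\psi$ with compact support in $(0,1)^d$. For an open dyadic subcube $Q$, let
$\psi_Q$ be the translate and dilate of $\psi$ to $Q$, regarded as a function on
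$\M$. Cubes of level $j$ have Euclidean volume $1/K_j$. Lemma~\ref{l:bumps} below
bounds the Besov norms of sums of these functions.

Choose $K=K_j$ with $2n\le K\lesssim n$. At least $n$ cubes of level $j$ contain
no design point. If $r\ge2$, let $f=cK^{-\beta}\sum_Q\psi_Q$, summed over $n$ such
cubes. If $r<2$, let $f=cK^{1/r-\beta}\psi_Q$ for one of them. For small $c$ we
have $f\in\Theta$ by Lemma~\ref{l:bumps}, and
$\sqrt n\|f\|_\nu\asymp n^{1/\bar r-\beta}$. The signals $f$ and $0$ induce the
same law in $\Fx_n$. So $2\delta(\Fx_n,\Gx_n)$ is at least their total variation
distance in $\Gx_n$, and \eqref{eq:tv} proves the lower bound. The matching upper
bound is Theorem~\ref{t:fixed}, or $\Delta\le1$. \qed

\subsection{Proof of Theorem~\ref{t:lowrandom}}

Put $\varphi_Q=\sigma n^{-1/2}\psi_Q/\|\psi_Q\|_\nu$.

\begin{proposition}\label{p:bet}
There is $c_0>0$ with the following property. Let
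$\mathcal Q_1,\dots,\mathcal Q_m$ be non-empty groups of dyadic cubes, all cubes
being pairwise disjoint. Suppose that $\mathcal Q_i$ consists of $N_i$ cubes of
volume $1/K_{(i)}\le c_0$, and that
\[
1\le u_i\le\max\Big(1,\sqrt{\tfrac23\ln N_i}\Big),\qquad
a_i:=u_i\sqrt{K_{(i)}/n}\le c_0.
\]
If $\Theta$ contains all sums $f=\sum_if^{(i)}$ with
$f^{(i)}\in\{0\}\cup\{u_i\varphi_Q,(u_i+1)\varphi_Q:Q\in\mathcal Q_i\}$, then
\[
\delta(\Gx_n,\Rx_n)\gtrsim\min(1,\|a\|),\qquad\|a\|^2=\sum_ia_i^2.
\]
\end{proposition}

\begin{proof}
The likelihood ratio of $t\varphi_Q$ against $0$ is
\[
\ell_Q(t)=\exp(tS_Q-t^2I_Q/2).
\]
In $\Gx_n$ we have $S_Q=n\sigma^{-2}Z(\varphi_Q)$ and $I_Q=1$. In $\Rx_n$,
\[
S_Q=\sigma^{-2}\sum_lZ_l\varphi_Q(X_l),\qquad
I_Q=\sigma^{-2}\sum_l\varphi_Q(X_l)^2.
\]
Likelihood ratios multiply over the groups. Given the design and
$f=\sum_Qt_Q\varphi_Q$, the $S_Q$ are independent with laws
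$\mathcal N(t_QI_Q,I_Q)$. We use the prior under which the $f^{(i)}$ are
independent, with mass $1/3$ at $0$ and mass $1/(3N_i)$ at each other value.

\paragraph{A bet on one group.}
We drop the index $i$. An action is a set $\mathcal A\subseteq\mathcal Q$,
together with numbers $w_Q\in[-1,1]$ for $Q\in\mathcal A$, such that
\begin{equation}\label{eq:adm}
\Gamma:=\frac1N\sum_{Q\in\mathcal A}e^{u^2/2+uw_Q}\le7.
\end{equation}
Its gain $v$, as a function of the signal in the group, is
\begin{gather*}
v(0)=-\frac{\Gamma}{5(u+1)},\qquad
v(u\varphi_Q)=\frac15\one_{\{Q\in\mathcal A\}},\\
v((u+1)\varphi_Q)=-\frac{u\,e^{1/2-w_Q}}{5(u+1)}\one_{\{Q\in\mathcal A\}}.
\end{gather*}
Thus $|v|\le1$. The prior average of the gain times the likelihood ratio equals
$(15N)^{-1}\sum_{Q\in\mathcal A}D_Q$, where
\[
D_Q=\ell_Q(u)-\frac1{u+1}\,e^{u^2/2+uw_Q}
-\frac u{u+1}\,e^{1/2-w_Q}\ell_Q(u+1).
\]
Put $y_Q=u(I_Q-1)$. For every $w_Q$,
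\begin{equation}\label{eq:gm}
\big(e^{u^2/2+uw_Q}\big)^{\frac1{u+1}}
\big(e^{1/2-w_Q}\ell_Q(u+1)\big)^{\frac u{u+1}}=\ell_Q(u)\,e^{-y_Q/2}.
\end{equation}
In $\Gx_n$ we have $y_Q=0$, so $D_Q\le0$ by the inequality of arithmetic and
geometric means. \emph{In $\Gx_n$, every action therefore has non-positive
posterior expected gain, whatever the observation.}

\paragraph{A favorable strategy in $\Rx_n$.}
Choose
\[
w_Q=S_Q-uI_Q+\tfrac12(u-1)(I_Q-1).
\]
Then $e^{u^2/2+uw_Q}=\ell_Q(u)e^{-y_Q/2}$. By \eqref{eq:gm},
$e^{1/2-w_Q}\ell_Q(u+1)$ has the same value, and so
$D_Q=\ell_Q(u)(1-e^{-y_Q/2})$. Let
$\mathcal A_0=\{Q:0<y_Q\le1,\ |w_Q|\le1\}$. Take $\mathcal A=\mathcal A_0$ if this
satisfies \eqref{eq:adm}, and $\mathcal A=\emptyset$ otherwise. By a change of
measure, the expected gain given the design is
\[
B=\frac1{15N}\sum_{Q\in\mathcal Q}(1-e^{-y_Q/2})\,
\Pb_{u\varphi_Q}(Q\in\mathcal A\mid\XX).
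\]
Fix $Q$ with $0<y_Q\le1$, and condition on the design and the signal
$u\varphi_Q$. Then $w_Q$ is Gaussian with mean in $[0,1/2]$ and variance in
$[1,2]$. So $|w_Q|\le1$ with probability bounded below by an absolute constant.
On this event, $Q$ contributes at most $e^{3u^2/2}/N\le e^{3/2}<5$ to $\Gamma$.
The other cubes of $\mathcal A_0$ contribute at most
$N^{-1}\sum_{Q'\ne Q}\ell_{Q'}(u)$. This sum is independent of $w_Q$ and has mean
at most one, so it is at most $2$ with probability at least $1/2$. It follows
that, with absolute constants,
\[
B\asymp\frac1N\sum_{Q\in\mathcal Q}y_Q\one_{\{0<y_Q\le1\}}.
\]

The variable $I_Q$ is the empirical mean of $\psi_Q^2/\|\psi_Q\|_\nu^2$. This
function has $\nu$-mean one and is bounded by a constant times $K$. Its second
moment is at least $1/\nu(Q)\gtrsim K$ by the Cauchy--Schwarz inequality. For
small $c_0$ its variance is therefore of order $K$. Since $K\le n$, we obtain
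\[
\E y_Q=0,\qquad\E y_Q^2\asymp a^2,\qquad\E y_Q^4\lesssim a^4.
\]
H\"older's inequality gives
$\E|y_Q|\ge(\E y_Q^2)^{3/2}(\E y_Q^4)^{-1/2}\gtrsim a$. For small $c_0$,
\[
\E\,y_Q\one_{\{0<y_Q\le1\}}\ge\tfrac12\E|y_Q|-\E y_Q^2\gtrsim a.
\]
Restoring the index, we have shown that
\begin{equation}\label{eq:B}
0\le B_i\le1,\qquad\E B_i\gtrsim a_i,\qquad(\E B_i^2)^{1/2}\lesssim a_i.
\end{equation}

\paragraph{Combining the groups.}
Let $\omega=a/\|a\|$. For $v\in[-1,1]^m$, put
\[
U(v)=\E\tanh\Big(\sum_i\omega_i\zeta_i\Big),
\]
where the $\zeta_i$ are independent random signs with means $v_i$. The function
$U$ is affine and non-decreasing in each variable, $|U|\le1$, and $U(0)=0$. We
claim that
\begin{equation}\label{eq:U}
U(v)\gtrsim\min(1,\langle\omega,v\rangle),\qquad v\in[0,1]^m.
\end{equation}
By monotonicity it suffices to treat $\langle\omega,v\rangle\le1$. At the point
$tv$ with $0\le t\le1$, the sum $T=\sum_{k\ne i}\omega_k\zeta_k$ has mean in
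$[0,1]$ and variance at most one. Hence $\Pb(|T|\le3)\ge3/4$, and
\[
\partial_iU(tv)=\tfrac12\E[\tanh(T+\omega_i)-\tanh(T-\omega_i)]
\ge\tfrac34\tanh'(4)\,\omega_i.
\]
Integrating along the segment proves \eqref{eq:U}.

Now choose one action in each group, and let the total gain be
$U(v_1,\dots,v_m)$. In $\Gx_n$ the posterior is a product over the groups. The
posterior expected total gain is thus the value of $U$ at a vector with
non-positive entries, and is at most zero. This also holds for randomized rules.

In $\Rx_n$, use the above strategy in every group. Given the design, the gains
$v_i$ are independent, so the expected total gain is $\E U(B_1,\dots,B_m)$. Put
$Y=\sum_i\omega_iB_i$. By \eqref{eq:B} and Minkowski's inequality,
$\E Y\gtrsim\|a\|$ and $(\E Y^2)^{1/2}\lesssim\|a\|$. The Paley--Zygmund
inequality and \eqref{eq:U} give
\[
\E U(B_1,\dots,B_m)\gtrsim\E\min(1,Y)\gtrsim\min(1,\|a\|).
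\]
Any kernel from $\Gx_n$ to $\Rx_n$, followed by this strategy, is a randomized
rule in $\Gx_n$ and has expected gain at most zero. As $|U|\le1$, its maximal
total variation error is at least $\frac12\E U(B_1,\dots,B_m)$.
\end{proof}

It remains to choose the groups. Each $f^{(i)}$ is a multiple of a single
$\psi_Q$ with coefficient $O(a_i)$, so Lemma~\ref{l:bumps} controls the Besov
norms. Below, $c>0$ is a small constant and $K\simeq x$ means that $K$ is the
largest $K_j$ not exceeding $x$. We use $K_*$ and $K^*$ from \eqref{eq:K}. In
each case the conditions of the proposition hold for small $c$ and large $n$.

\paragraph{Case $s\le d/2$, and the dense case.}
Take $K\simeq cK_*$, let each of the $K$ cubes of that level form its own group,
and put $u_i=1$. The Besov norms are
$O(K^{\beta+1/2}n^{-1/2})=O(c^{\beta+1/2})$, and
\[
\|a\|=K/\sqrt n\asymp n^{-(2s-d)/(4s+2d)}.
\]

\paragraph{Case $s\le d/r$.}
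Take a single cube with $K\simeq cn$, and $u=1$. The Besov norms are
$O(K^{\beta-1/r}\sqrt c)=O(\sqrt c)$, and $a\asymp\sqrt c$. Together with the
previous case, this covers $s\le d/\bar r$.

\paragraph{The sparse case, and the critical case with $q\le r$.}
Take one group consisting of all $K\simeq cK^*$ cubes of a level, and
$u=\sqrt{(2/3)\ln K}$. The Besov norms are
$O(K^{\beta-1/r+1/2}\sqrt{\ln n/n})=O(c^{\beta-1/r+1/2})$, and
\[
a\asymp\sqrt{K^*\ln n/n}=(K^*)^{-(\beta-1/r)}=\rho_n.
\]

\paragraph{The critical case with $q>r$.}
Here $1\le r<2$ and $\beta-1/r+1/2=1/r$. Use all levels $j$ with
$n^{r/3}\le K_j\le n^{2r/5}$; their number is of order $\ln n$. At level $j$,
take
\[
m_j=\big\lfloor cK_j^{-1}(n/\ln n)^{r/2}(\ln n)^{-r/q}\big\rfloor
\]
groups, each with $N=\lceil n^{1/10}\rceil$ cubes and $u=\sqrt{(2/3)\ln N}$. Note
that $m_j\to\infty$ uniformly over these levels. The total volume required is
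$\sum_jm_jN/K_j=O(n^{1/10-r/6})$, which tends to zero. So the dyadic cubes can be
chosen disjoint, by placing the larger ones first. The contribution of level $j$
in Lemma~\ref{l:bumps} is at most a constant times
\[
K_j^{\beta-1/r}\sqrt{K_j\ln n/n}\;m_j^{1/r}
=(K_jm_j)^{1/r}\sqrt{\ln n/n}\le c^{1/r}(\ln n)^{-1/q}.
\]
The Besov norms are therefore $O(c^{1/r})$. Finally,
\[
\|a\|^2\asymp\frac{\ln n}n\sum_jm_jK_j
\asymp\Big(\frac{\ln n}n\Big)^{1-r/2}(\ln n)^{1-r/q}=\rho_n^2.
\]
This completes the proof of Theorem~\ref{t:lowrandom}. \qed

\subsection{Auxiliary results}

\subsubsection{Cubature on $L$-designs}
Estimates of the following kind are known; see \cite{BCC14}. We include a proof
of the form that we need. Let $\mu_n=n^{-1}\sum_i\delta_{x_i}$.

\begin{lemma}\label{l:cubature}
Let $\XX$ be an $L$-design with $L\ge1$, and let $k>d/2$ be an integer.
\begin{enumerate}
\item[(a)] For smooth $F$, we have
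$|\int F\,\dd(\mu_n-\mu)|\lesssim L^{-2k}\|\Lc^kF\|_1$.
\item[(b)] For $\tau\ge L$ and $p\in\Ps_\tau$, we have
$\|p\|_n^2\lesssim(\tau/L)^d\|p\|_2^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Omega=L^d\sup_y\mu_n(B(y,1/L))$, where $B$ denotes a geodesic ball. A ball
of radius $2^l/L$ is covered by $O(2^{ld})$ balls of radius $1/L$. Hence
\eqref{eq:kernel} gives, for $\tau\ge L$,
\begin{equation}\label{eq:schur}
\sup_y\int|\phi(\sqrt\Lc/\tau)(x,y)|\,\dd\mu_n(x)\lesssim\Omega\,(\tau/L)^d.
\end{equation}
In the expansion $F=\sum_j\Lambda_jF$, the terms with $2^j\le L$ are integrated
exactly and the others have $\mu$-mean zero. By \eqref{eq:factor} and
\eqref{eq:schur},
\[
\Big|\int F\,\dd(\mu_n-\mu)\Big|
\lesssim\Omega\sum_{2^j>L}2^{-2kj}(2^j/L)^d\|\Lc^kF\|_1
\lesssim\Omega L^{-2k}\|\Lc^kF\|_1.
\]
Apply this to $F=\chi(L\dist(\cdot,y)/(2T))$, where $T\ge1$ and $4T/L$ is smaller
than the injectivity radius. This function dominates the indicator of $B(y,1/L)$
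and satisfies $\int F\,\dd\mu\lesssim(T/L)^d$ and
$\|\Lc^kF\|_1\lesssim(T/L)^{d-2k}$. Thus
$\Omega\le C(T^d+\Omega T^{d-2k})$. Fixing a large $T$ gives $\Omega\lesssim1$.
For the remaining bounded range of $L$, use $\Omega\le L^d$. This proves (a).

For (b), the kernel $\Psi$ of $\chi(\sqrt\Lc/(2\tau))$ reproduces $p$. So
$p(x)^2\lesssim\int|\Psi(x,y)|p(y)^2\,\dd\mu(y)$ by the Cauchy--Schwarz
inequality and \eqref{eq:kernel}. Integrate against $\mu_n$ and use
\eqref{eq:schur}.
\end{proof}

\subsubsection{Besov norms of bump functions}

\begin{lemma}\label{l:bumps}
Let $s>0$ and let $F=\sum_Qc_Q\psi_Q$ be a finite sum. If $c^{(j)}$ is the vector
of coefficients at level $j$, then
\[
\|F\|_{B^s_{r,q}}\lesssim
\big\|(K_j^{\beta-1/r}\|c^{(j)}\|_{\ell^r})_{j\ge0}\big\|_{\ell^q}.
\]
\end{lemma}

\begin{proof}
Let $F^{(j)}$ be the part of $F$ at level $j$, and fix an integer $k>s/2$. The
supports within a level are disjoint, so
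\[
\|F^{(j)}\|_r+2^{-2kj}\|\Lc^kF^{(j)}\|_r\lesssim K_j^{-1/r}\|c^{(j)}\|_{\ell^r}.
\]
Use the boundedness of $\Lambda_l$ for $l\le j$, and \eqref{eq:factor} for $l>j$.
This gives
\[
2^{ls}\|\Lambda_lF\|_r\lesssim\sum_j2^{(l-j)s}\min(1,2^{-2k(l-j)})\,
K_j^{\beta-1/r}\|c^{(j)}\|_{\ell^r}.
\]
The weights are summable in $l-j$, and Young's inequality concludes the proof.
\end{proof}

\end{document}
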